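\documentclass[10pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill \rule{0.5em}{0.5em}\medskip}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\,{\rm d}}

\begin{document}

\title{\textbf{A short proof of the Ducrot--Magal--Thorel theorem on commutative sums of non-densely defined operators}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ generate an integrated semigroup satisfying an $L^p$ convolution estimate, and let $B$ be a $\frac1{p^*}$-almost sectorial operator whose resolvent commutes with that of $A$. Neither domain is assumed to be dense. For $\frac1p+\frac1{p^*}>1$, Ducrot, Magal and Thorel proved that $A+B$ is closable and, under a range condition, described the integrated semigroup generated by the closure. We give a short proof of their full statement. Multiplication by the product of the two resolvents reduces the problem to two commuting $C_0$-semigroups. A single estimate then yields the resolvent, the integrated semigroup and the convolution bound, and the assertions on domains and ranges follow by algebra. The proof also shows that, without the range condition, the conclusions hold for an explicit closed extension of $A+B$.

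\vspace{0.2in}\noindent \textbf{Key words}. Commutative sums, non-dense domains, integrated semigroups, almost sectorial operators, age-structured diffusion equations.

\vspace{0.1in}\noindent \textbf{Mathematics Subject Classification}. 47D62, 47D06, 47A10.
\end{abstract}

\section{Introduction}

When boundary data are treated as a forcing term in an evolution equation, the underlying operator usually has a non-dense domain. Cauchy problems of this kind were studied by Da Prato and Sinestrari \cite{DS}, and are now commonly handled with integrated semigroups \cite{Arendt,MR07,MR18,Thieme08}. A motivating example is the age-structured diffusion problem
\begin{equation}\label{pde}
\begin{cases}
(\partial_t+\partial_a-\Delta_x)u=f, & t>0,\ a>0,\ x\in\Omega,\\
u(t,0,x)=g(t,x), & t>0,\ x\in\Omega,\\
\partial_\nu u(t,a,x)=h(t,a,x), & t>0,\ a>0,\ x\in\partial\Omega,\\
u(0,a,x)=u_0(a,x), & a>0,\ x\in\Omega,
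\end{cases}
\end{equation}
on a smooth bounded domain $\Omega\subset\R^N$. It is governed by the sum of an ageing operator $A$ and a diffusion operator $B$. Each carries a non-homogeneous boundary condition, so neither is densely defined. To treat \eqref{pde}, Ducrot, Magal and Thorel \cite{DMT} established a general theorem on such sums, stated below as Theorem \ref{main}. The purpose of this note is to simplify its proof.

The study of commutative sums goes back to Trotter \cite{Trotter} for generators of $C_0$-semigroups, and to Da Prato and Grisvard \cite{DG}. Thieme \cite{Thieme97,Thieme08} and Ducrot and Magal \cite{DM} allowed one summand to generate only an integrated semigroup. The proof in \cite{DMT}, which is the only one known to us for Theorem \ref{main}, builds on \cite{DM}. It constructs a candidate for the resolvent and shows that this operator maps $D(B)$ into $D(A)\cap D(B)$. That step uses an integration by parts in weighted Sobolev spaces and a bound, obtained from fractional powers, on the second derivative of the integrated semigroup of $B$. The candidate is then identified through the theory of weak solutions in \cite{DM}. Finally, the inclusion of $\overline{D(A)}$ in the closure of the range is obtained by applying the sum theorem of \cite{DM} to an auxiliary pair of operators.

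We need none of these tools. Put $C=(\mu-A)^{-1}(\mu-B)^{-1}$. The operator $(A+B)C$ is bounded, so
$$
L=C^{-1}(A+B)C
$$
is a closed extension of $A+B$. On $Z=\overline{D(A)}\cap\overline{D(B)}$ we have the ordinary product $U(t)$ of the two $C_0$-semigroups. The only analytic point is that $\int_0^\infty U(s)Cg(s)\d s$ has the form $CWg$, with a bound on $Wg$. Three choices of $g$ then give the resolvent of $L$, its integrated semigroup and the convolution estimate. The regularity argument and the appeal to the earlier sum theorem are both replaced by the algebraic identity
$$
D(L)\cap D(A)=D(L)\cap D(B)=D(A)\cap D(B).
$$

Several ingredients come from earlier work. The equation $(\lambda-L)x=y$ is the weak formulation used in \cite{DM,DMT}. The expression for $W$, and its estimate by H\"older's inequality, are those of \cite{DMT}, following \cite{Thieme08,DM}. Conjugation by an injective smoothing operator is the standard device of the theory of $C$-semigroups \cite{deL,TM}. The description of an integrated semigroup through a $C_0$-semigroup on a neighbouring space is in the spirit of \cite{ANS}. Our contribution is to show that, with $L$ as the starting point, these ingredients suffice.

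Section 2 fixes the setting and states the theorem, and Section 3 contains the proof. Section 4 returns to \eqref{pde} and gives an example in which $L$ is strictly larger than the closure of $A+B$.

\section{Definitions, assumptions and main results}

Throughout, $X$ is a Banach space. For a linear operator $T$ in $X$ we write ${\rm R}(T)$ for its range, $X_T=\overline{D(T)}$, and $T_0$ for the part of $T$ in $X_T$, that is, its restriction to $\{x\in D(T):Tx\in X_T\}$. We use textbook facts on $C_0$-semigroups \cite{EN} and the standard formula \eqref{SA} below for an integrated semigroup. Everything else needed for Theorem \ref{main} is proved here.

\subsection{Preliminaries and definitions}

\subsubsection{Integrated semigroups}

\begin{assumption}\label{ass1}
There are $\omega_A\in\R$ and $M_A\geq1$ such that $(\omega_A,\infty)\subset\rho(A)$ and
\begin{itemize}
\item[{\rm (i)}] $\|(\lambda-A)^{-n}\|_{\mathcal L(X_A)}\leq M_A(\lambda-\omega_A)^{-n}$ for $\lambda>\omega_A$ and $n\geq1$;
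\item[{\rm (ii)}] $\lim_{\lambda\to\infty}(\lambda-A)^{-1}x=0$ for every $x\in X$.
\end{itemize}
\end{assumption}

Under this assumption $\lambda(\lambda-A)^{-1}x\to x$ as $\lambda\to\infty$, first for $x\in D(A)$ by (ii), and then for $x\in X_A$ by (i). Thus $D(A_0)$ is dense in $X_A$. By the Hille--Yosida theorem, $A_0$ generates a $C_0$-semigroup on $X_A$, with $\|T_{A_0}(t)\|\leq M_Ae^{\omega_At}$ and
\begin{equation}\label{exp}
T_{A_0}(t)x=\lim_{n\to\infty}\Bigl(\frac nt\Bigr)^n\Bigl(\frac nt-A\Bigr)^{-n}x,\qquad x\in X_A,\ t>0.
\end{equation}
Moreover $A$ generates the integrated semigroup
\begin{equation}\label{SA}
S_A(t)x=(\lambda-A_0)\int_0^tT_{A_0}(s)(\lambda-A)^{-1}x\d s\in X_A,\qquad x\in X,\ t\geq0,
\end{equation}
where the choice of $\lambda>\omega_A$ is immaterial; see \cite{MR07}, or \cite[Section 2]{Chen} for a summary.

\begin{remark}\label{comm}
Let $K\in\mathcal L(X)$ commute with $(\lambda-A)^{-1}$ for all large $\lambda$. Then $K$ leaves $D(A)$ and $X_A$ invariant and commutes with $A$. By \eqref{exp} and \eqref{SA}, it also commutes with $T_{A_0}(t)$ and $S_A(t)$.
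\end{remark}

We write $(S_A*f)(t)=\int_0^tS_A(t-s)f(s)\d s$, and $S_A\diamond f=\frac{\rm d}{{\rm d}t}(S_A*f)$ whenever the convolution is of class $C^1$. This is the case when $f$ is of class $C^1$.

\begin{assumption}\label{ass2}
There is $p\in[1,\infty)$ such that, after increasing $M_A$ and $\omega_A$ if necessary, every $f\in C^1([0,\infty);X)$ satisfies
\begin{equation}\label{Lp}
\|(S_A\diamond f)(t)\|\leq M_A\Bigl(\int_0^te^{p\omega_A(t-s)}\|f(s)\|^p\d s\Bigr)^{1/p},\qquad t\geq0.
\end{equation}
\end{assumption}

If smooth functions $f_n$ tend to $f$ in $L^p(0,\tau;X)$, then $S_A*f_n\to S_A*f$ uniformly on $[0,\tau]$, and the derivatives are uniformly Cauchy by \eqref{Lp}. Hence $S_A*f\in C^1([0,\tau];X_A)$, and \eqref{Lp} holds on $[0,\tau]$, for every $f\in L^p(0,\tau;X)$. For such $f$ and $\lambda>\omega_A$ we also have
\begin{equation}\label{res}
(\lambda-A)^{-1}(S_A\diamond f)(t)=\int_0^tT_{A_0}(s)(\lambda-A)^{-1}f(t-s)\d s.
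\end{equation}
Indeed, both sides are continuous in $t$, and by \eqref{SA} and Fubini's theorem they have the same primitive $(\lambda-A)^{-1}(S_A*f)$. These facts are due to Magal and Ruan \cite{MR07}.

\subsubsection{Analytic integrated semigroups}

\begin{assumption}\label{ass3}
The part $B_0$ generates an analytic $C_0$-semigroup $T_{B_0}$ on $X_B$. The set $\rho(B)$ contains a half-line $(\omega_B,\infty)$, and there is $p^*\in[1,\infty)$ such that $\|(\lambda-B)^{-1}\|_{\mathcal L(X)}=O(\lambda^{-1/p^*})$ as $\lambda\to\infty$.
\end{assumption}

After increasing $\omega_B$, we can find $c\geq1$ such that, for $t>0$ and $\lambda>\omega_B$,
$$
\|T_{B_0}(t)\|+t\|(\omega_B-B_0)T_{B_0}(t)\|\leq ce^{\omega_Bt},\qquad
\|(\lambda-B)^{-1}\|\leq c(\lambda-\omega_B)^{-1/p^*}.
$$
In particular $B$ satisfies Assumption \ref{ass1}. Differentiating \eqref{SA} for $B$ gives
$$
T_B(t)x:=\frac{\rm d}{{\rm d}t}S_B(t)x=(\lambda-B_0)T_{B_0}(t)(\lambda-B)^{-1}x,\qquad x\in X,\ t>0,\ \lambda>\omega_B.
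$$
This family is strongly continuous on $(0,\infty)$, maps $X$ into $X_B$, and agrees with $T_{B_0}$ on $X_B$. The choice $\lambda=\omega_B+1/t$ yields the well-known bound (compare \cite{PS})
\begin{equation}\label{TB}
\|T_B(t)\|_{\mathcal L(X)}\leq M_B\,t^{-\beta}e^{\omega_Bt},\qquad \beta:=1-\frac1{p^*},\quad M_B:=c^2.
\end{equation}

\subsection{Assumptions and main results}

\begin{assumption}[Assumption on the pair $A$, $B$]\label{ass}
The operator $A$ satisfies Assumptions \ref{ass1} and \ref{ass2}, and $B$ satisfies Assumption \ref{ass3}. The resolvents $(\lambda-A)^{-1}$ and $(\mu-B)^{-1}$ commute for all $\lambda,\mu\in\rho(A)\cap\rho(B)$, and
$$
\gamma:=\frac1p+\frac1{p^*}-1>0.
$$
\end{assumption}

The sum $A+B$ has domain $D(A)\cap D(B)$. The following statement is \cite[Theorem 2.12]{DMT}.

\begin{theorem}[Ducrot, Magal and Thorel]\label{main}
Suppose that Assumption \ref{ass} holds.
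\begin{itemize}
\item[{\rm (a)}] The operator $A+B$ is closable, and it has a closed extension whose resolvent set contains a half-line $[\widehat\lambda,\infty)$. For all large $\lambda$,
$$
\overline{\overline{D(A)}+\overline{D(B)}}\subset\overline{{\rm R}(\lambda-(A+B))}.
$$
\item[{\rm (b)}] Suppose in addition that ${\rm R}(\lambda-(A+B))$ is dense in $X$ for all large $\lambda$. Then the closure $L=\overline{A+B}$ satisfies Assumption \ref{ass1} and has the following properties.
\begin{itemize}
\item[{\rm (i)}] $\overline{D(L)}=\overline{D(A)\cap D(B)}$.
\item[{\rm (ii)}] $T_{L_0}(t)x=T_{A_0}(t)T_{B_0}(t)x$ for $x\in\overline{D(A)\cap D(B)}$ and $t\geq0$.
\item[{\rm (iii)}] $S_L(t)x=\bigl(S_A\diamond T_B(t-\cdot)x\bigr)(t)$ for $x\in X$ and $t\geq0$.
\item[{\rm (iv)}] For each $r\in[1,\infty)$ with $\frac1r<\gamma$ there is a continuous function $\delta:[0,\infty)\to[0,\infty)$, with $\delta(0)=0$, such that every $f\in L^r_{\rm loc}([0,\infty);X)$ satisfies $S_L*f\in C^1([0,\infty);X)$ and
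$$
\|(S_L\diamond f)(t)\|\leq\delta(t)\|f\|_{L^r(0,t;X)},\qquad t\geq0.
$$
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}\label{more}
The proof gives slightly more. Under Assumption \ref{ass} alone, the extension $L$ defined in \eqref{defL} satisfies Assumption \ref{ass1} and {\rm (i)--(iv)}. The range condition is needed only to identify $L$ with $\overline{A+B}$, and it is necessary for that. This extension also satisfies Assumption \ref{ass2} with any exponent $r$ as in {\rm (iv)}, and $\|(\lambda-L)^{-1}\|=O(\lambda^{-\gamma})$. Finally, for large $\lambda$, the inclusion $D(A)+D(B)\subset{\rm R}(\lambda-(A+B))$ holds without closures.
\end{remark}

\section{Proof of Theorem \ref{main}}

Assumption \ref{ass} is in force throughout this section. Fix $\mu>\max(\omega_A,\omega_B)$ and set
$$
P=(\mu-A)^{-1},\qquad Q=(\mu-B)^{-1},\qquad C=PQ=QP.
$$
The operator $C$ is injective and maps $X$ into $D(A)\cap D(B)$. We have
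\begin{equation}\label{AC}
AC=\mu C-Q,\qquad BC=\mu C-P,
\end{equation}
together with $CAx=ACx$ on $D(A)$ and $CBx=BCx$ on $D(B)$. Thus
$$
H:=(A+B)C=2\mu C-P-Q
$$
is bounded and commutes with $P$ and $Q$. Define $L=C^{-1}H$, that is,
\begin{equation}\label{defL}
x\in D(L)\ \text{ and }\ Lx=y\quad\Longleftrightarrow\quad Hx=Cy.
\end{equation}
We prove three lemmas. The first uses only the commutation of the resolvents.

\begin{lemma}\label{alg}
The operator $L$ is a closed extension of $A+B$. If $\lambda\in\rho(L)$, then
$$
D(A)+D(B)\subset{\rm R}(\lambda-(A+B)),
$$
and $L=\overline{A+B}$ if and only if this range is dense in $X$.
\end{lemma}

\begin{proof}
The graph \eqref{defL} is closed because $H$ and $C$ are bounded. For $x\in D(A)\cap D(B)$ we have $Hx=C(A+B)x$, so $L$ extends $A+B$.

Let $x\in D(L)\cap D(A)$. By \eqref{AC},
$$
PQ(Lx-Ax)=Hx-ACx=P(\mu Qx-x).
$$
Cancelling $P$ gives $x=Q(\mu x+Ax-Lx)\in D(B)$. Hence $D(L)\cap D(A)=D(A)\cap D(B)$.

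Now let $\lambda\in\rho(L)$. Since $Hx=Cy$ implies $HPx=CPy$, the operator $P$ commutes with $L$, and so with $(\lambda-L)^{-1}$. Therefore $(\lambda-L)^{-1}$ maps $D(A)=PX$ into $D(L)\cap D(A)=D(A)\cap D(B)$. This says that $D(A)\subset{\rm R}(\lambda-(A+B))$, and the same holds for $D(B)$ by symmetry.

Finally, $y\mapsto\bigl((\lambda-L)^{-1}y,L(\lambda-L)^{-1}y\bigr)$ is an isomorphism from $X$ onto the graph of $L$. It carries ${\rm R}(\lambda-(A+B))$ onto the graph of $A+B$, which proves the last assertion.
\end{proof}

The second lemma is the classical product construction \cite{Trotter,EN}, carried out on $Z:=X_A\cap X_B$. Note that $CX\subset Z$.

\begin{lemma}\label{prod}
We have $Z=\overline{D(A)\cap D(B)}$. The operators $U(t)=T_{A_0}(t)T_{B_0}(t)|_Z$ form a $C_0$-semigroup on $Z$ that commutes with $C$. Its generator $G$ satisfies
\begin{equation}\label{GC}
Cz\in D(G)\quad\text{and}\quad GCz=Hz,\qquad z\in Z.
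\end{equation}
\end{lemma}

\begin{proof}
By Remark \ref{comm}, the resolvents of $A$ and $B$ at large $\lambda$ leave $Z$ invariant and commute with both semigroups. By \eqref{exp}, the two semigroups therefore leave $Z$ invariant and commute with each other there. So $U$ is a $C_0$-semigroup commuting with $C$.

On $Z$, the operators $\lambda(\lambda-A)^{-1}$ and $\lambda(\lambda-B)^{-1}$ stay bounded and tend strongly to the identity as $\lambda\to\infty$. So does their product, whose values lie in $D(A)\cap D(B)$. Hence this subspace is dense in $Z$.

Let $z\in Z$ and $u=Cz$. By \eqref{AC}, $Au$ and $Bu$ belong to $Z$, so $u\in D(A_0)\cap D(B_0)$. As $t\downarrow0$,
$$
\frac{U(t)u-u}t=T_{A_0}(t)\frac{T_{B_0}(t)u-u}t+\frac{T_{A_0}(t)u-u}t\longrightarrow Bu+Au=Hz,
$$
which is \eqref{GC}.
\end{proof}

The third lemma contains the estimate. Set
$$
\omega=\omega_A+\omega_B,\qquad k(s)=M_AM_B\,s^{-\beta}e^{\omega s}\quad(s>0).
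$$
By \eqref{TB} we have $\|U(s)\|\leq k(s)$, so the growth bound of $U$ is at most $\omega$. Let $E$ be the space of strongly measurable $g:(0,\infty)\to X$ such that $kg\in L^1(0,\infty;X)\cap L^p(0,\infty;X)$.

\begin{lemma}\label{key}
For every $g\in E$ there is a unique $Wg\in Z$ such that
\begin{equation}\label{W}
CWg=\int_0^\infty U(s)Cg(s)\d s.
\end{equation}
The map $W$ is linear, and $\|Wg\|\leq\|kg\|_{L^p(0,\infty;X)}$. If $g$ vanishes on $(t,\infty)$, then
\begin{equation}\label{Wt}
Wg=\bigl(S_A\diamond[T_B(t-\cdot)g(t-\cdot)]\bigr)(t).
\end{equation}
\end{lemma}

\begin{proof}
The integral in \eqref{W} converges because $kg\in L^1$. Uniqueness and linearity follow from the injectivity of $C$.

Suppose first that $g$ vanishes on $(t,\infty)$. By \eqref{TB}, the function $\phi=T_B(t-\cdot)g(t-\cdot)$ lies in $L^p(0,t;X_B)$. So $w=(S_A\diamond\phi)(t)$ is defined, and \eqref{Lp} gives
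$$
\|w\|\leq M_A\Bigl(\int_0^te^{p\omega_As}\|T_B(s)g(s)\|^p\d s\Bigr)^{1/p}\leq\|kg\|_{L^p}.
$$
By Remark \ref{comm}, $P$ and $Q$ commute with $S_A(s)$, $T_{A_0}(s)$ and $S_B(s)$, and hence with $T_B(s)$. In particular $S_A(s)$ maps $X_B=\overline{QX}$ into $X_B\cap X_A=Z$, so $w\in Z$. By \eqref{res},
$$
Cw=Q\int_0^tT_{A_0}(s)PT_B(s)g(s)\d s=\int_0^tT_{A_0}(s)T_B(s)Cg(s)\d s=\int_0^tU(s)Cg(s)\d s.
$$
Thus $Wg=w$ has all the required properties.

For general $g\in E$, let $g_n=\chi_{(0,n)}g$. Since $\|Wg_n-Wg_m\|\leq\|k(g_n-g_m)\|_{L^p}$, the sequence $(Wg_n)$ converges in $Z$. Its limit satisfies \eqref{W} and the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $L$ be given by \eqref{defL}. The range condition of (b) is used only in the last paragraph.

\smallskip\noindent\textbf{The resolvent, and assertion (a).}
Let $\lambda>\omega$ and $y\in X$. Since $\frac1p-\beta=\gamma>0$, we have $\beta\leq\beta p<1$, so $e^{-\lambda\cdot}y\in E$. Put $x=W(e^{-\lambda\cdot}y)\in Z$. The Laplace transform of $U$ is the resolvent of $G$, so \eqref{W} reads
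\begin{equation}\label{inter}
Cx=(\lambda-G)^{-1}Cy.
\end{equation}
By \eqref{GC} this gives $Hx=C(\lambda x-y)$, that is, $x\in D(L)$ and $(\lambda-L)x=y$. Thus $\lambda-L$ is onto.

If $Lu=\lambda u$, then $Hu=\lambda Cu$. Applying \eqref{GC} to $z=Cu$ gives $GC^2u=HCu=\lambda C^2u$. As $\lambda\in\rho(G)$, we obtain $C^2u=0$, and so $u=0$. Hence $\lambda-L$ is bijective and $x=(\lambda-L)^{-1}y$. By Lemma \ref{key} and a change of variable,
\begin{equation}\label{decay}
\|(\lambda-L)^{-1}\|\leq\|e^{-\lambda\cdot}k\|_{L^p(0,\infty)}
=\frac{M_AM_B}{(\lambda-\omega)^{\gamma}}\Bigl(\int_0^\infty s^{-\beta p}e^{-ps}\d s\Bigr)^{1/p}.
\end{equation}
Therefore $(\omega,\infty)\subset\rho(L)$, and (a) follows from Lemma \ref{alg}.

\smallskip\noindent\textbf{Properties (i) and (ii), and Assumption \ref{ass1}.}
We have just seen that $(\lambda-L)^{-1}$ takes its values in $Z$. So $D(A)\cap D(B)\subset D(L)\subset Z$, and Lemma \ref{prod} gives (i).

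For $y\in Z$ we may commute $C$ with $(\lambda-G)^{-1}$ in \eqref{inter} and cancel it. This gives $(\lambda-L)^{-1}|_Z=(\lambda-G)^{-1}$. Hence $L_0=G$, which is (ii). The Hille--Yosida estimates for $G$, together with \eqref{decay}, show that $L$ satisfies Assumption \ref{ass1}.

\smallskip\noindent\textbf{Property (iii).}
Write \eqref{SA} for $L$, with $\lambda$ large, and apply $C$, which commutes with $U$ and $G$. By \eqref{inter}, for every $x\in X$,
\begin{equation}\label{CS}
CS_L(t)x=(\lambda-G)\int_0^tU(s)(\lambda-G)^{-1}Cx\d s=\int_0^tU(s)Cx\d s.
\end{equation}
Comparison with \eqref{W} shows that $S_L(t)x=W(\chi_{(0,t)}x)$. Now (iii) is \eqref{Wt}.

\smallskip\noindent\textbf{Property (iv).}
Define $\sigma$ by $\frac1\sigma=\frac1p-\frac1r$. The condition $\frac1r<\gamma$ means that $\frac1\sigma>\beta\geq0$. Consequently
$$
\delta(t):=\|k\|_{L^\sigma(0,t)}
$$
is finite and continuous, and $\delta(0)=0$.

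Extend $f\in L^r_{\rm loc}([0,\infty);X)$ by zero to the negative half-line, and put $f_t(s)=f(t-s)$ for $s>0$. The function $f_t$ vanishes on $(t,\infty)$, and it belongs to $E$ by H\"older's inequality. Set $v(t)=Wf_t$. For $t,t'\in[0,\tau]$, Lemma \ref{key} and H\"older's inequality give
$$
\|v(t)\|\leq\delta(t)\|f\|_{L^r(0,t;X)},\qquad
\|v(t)-v(t')\|\leq\delta(\tau)\|f_t-f_{t'}\|_{L^r(0,\tau;X)}.
$$
Translations are continuous in $L^r$, so $v$ is continuous. By \eqref{W}, Fubini's theorem and \eqref{CS},
$$
C\int_0^tv(l)\d l=\int_0^t\!\!\int_0^lU(l-s)Cf(s)\d s\d l
=\int_0^t\!\!\int_0^{t-s}U(l)Cf(s)\d l\d s=C(S_L*f)(t).
$$
Cancelling $C$, we find that $S_L*f$ is of class $C^1$ with derivative $v$. This proves (iv). For $\omega'>\omega$, H\"older's inequality also gives
$$
\|v(t)\|\leq\|kf_t\|_{L^p}\leq\|e^{-\omega'\cdot}k\|_{L^\sigma(0,\infty)}\Bigl(\int_0^te^{r\omega'(t-s)}\|f(s)\|^r\d s\Bigr)^{1/r},
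$$
so $L$ satisfies Assumption \ref{ass2} with exponent $r$.

\smallskip
Finally, under the range condition of (b), Lemma \ref{alg} gives $L=\overline{A+B}$. Theorem \ref{main} and Remark \ref{more} are proved.
\end{proof}

\section{Applications}

We indicate how Theorem \ref{main} applies to \eqref{pde}, in the functional setting of \cite[Section 4]{DMT}. Nothing in this section is used in the proof above. Let $p,q\in(1,\infty)$ and set
$$
Y=W^{1-\frac1q,q}(\partial\Omega)\times L^q(\Omega),\qquad Y_0=\{0\}\times L^q(\Omega),\qquad X=Y_0\times L^p(0,\infty;Y).
$$
In $Y$, let $B'(0,\psi)=(-\partial_\nu\psi,\Delta\psi)$ with domain $\{0\}\times W^{2,q}(\Omega)$. The closure of this domain is $Y_0$. In $X$, let
\begin{align*}
A(0,\varphi)&=(-\varphi(0),-\varphi'),& D(A)&=\{0\}\times\{\varphi\in W^{1,p}(0,\infty;Y):\varphi(0)\in Y_0\},\\
B(y,\varphi)&=(B_0'y,B'\varphi(\cdot)),& D(B)&=D(B_0')\times L^p(0,\infty;D(B')).
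\end{align*}
As in \cite{DMT}, we rely on two known facts. The operator $A$ satisfies Assumptions \ref{ass1} and \ref{ass2} with exponent $p$ \cite{MR07,MR18}. The operator $B'$, and hence $B$, satisfies Assumption \ref{ass3} with $p^*=\frac{2q}{q+1}$, by the elliptic estimates of \cite{ADF}. We then recover \cite[Theorem 4.1]{DMT}.

\begin{corollary}\label{cor}
Suppose that $\gamma=\frac1p+\frac{q+1}{2q}-1>0$. Then $A+B$ is closable. Its closure has properties {\rm (i)--(iv)} of Theorem \ref{main}, and satisfies Assumptions \ref{ass1} and \ref{ass2} with any finite exponent $r>1/\gamma$.
\end{corollary}

\begin{proof}
For $\lambda>0$,
$$
(\lambda-A)^{-1}(y,\varphi)=\Bigl(0,\ a\mapsto e^{-\lambda a}y+\int_0^ae^{-\lambda(a-s)}\varphi(s)\d s\Bigr).
$$
The resolvent of $B$ applies $(\mu-B')^{-1}$ to $y$ and to each $\varphi(a)$, so the two resolvents commute. Moreover $X_A=\{0\}\times L^p(0,\infty;Y)$ and $X_B\supset Y_0\times\{0\}$, so $X_A+X_B=X$. Part (a) of Theorem \ref{main} therefore gives the range condition, and we conclude by part (b) and Remark \ref{more}.
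\end{proof}

With $L=\overline{A+B}$, problem \eqref{pde} takes the form $v'=Lv+F$, $v(0)=v_0$, where $F=((0,g),(h,f))$ and $v_0=(0,(0,u_0))$. For $u_0\in L^p(0,\infty;L^q(\Omega))$ and $F\in L^r_{\rm loc}([0,\infty);X)$, its mild solution is $v(t)=U(t)v_0+(S_L\diamond F)(t)$.

\begin{remark}
The range condition does not follow from Assumption \ref{ass}. Keep $p,q$ as in Corollary \ref{cor}, and replace $X$ by $\widetilde X=Y\times L^p(0,\infty;Y)$. Drop the condition $\varphi(0)\in Y_0$ from $D(A)$, and replace $B'_0$ by $B'$ in the definition of $B$. Assumption \ref{ass} still holds, for the same reasons. If $(0,\varphi)\in D(A)\cap D(B)$, then $\varphi$ is continuous and lies almost everywhere in the closed subspace $Y_0$, so $\varphi(0)\in Y_0$. Hence ${\rm R}(\lambda-(A+B))$ is contained in the proper closed subspace $X$ of $\widetilde X$. By Lemma \ref{alg}, the operator \eqref{defL} is then strictly larger than $\overline{A+B}$. By Remark \ref{more}, it still generates an integrated semigroup with properties {\rm (i)--(iv)}.
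\end{remark}

\end{document}
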